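# A short proof that the Bracken–Byrne–Markin–McGuire quadrinomials are APN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracken, Byrne, Markin and McGuire proved by an elimination argument that a family of quadrinomials on $\mathbb F_{2^{3k}}$ is almost perfect nonlinear. We give a self-contained proof of the full theorem in about a page. The derivative in a direction $a$ is a sum of two cross products, and its kernel can be read off in a basis $a,Ta,T^2a$, where $T$ is a semilinear map. The same argument gives an exact APN criterion for a wider class of functions, which includes the family of Li, Zhou, Li and Qu.

## 1. Introduction

A function $F$ on a finite field of characteristic 2 is *almost perfect nonlinear* (APN) if $F(x+a)+F(x)=b$ has at most two solutions $x$ for every $a\neq0$ and every $b$. Throughout,

$$K=\mathbb F_{2^k}\subset L=\mathbb F_{2^{3k}},$$

and $x\mapsto x^{2^{-k}}$ is the inverse of the automorphism $x\mapsto x^{2^k}$ of $L$.

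**Theorem 1** (Bracken, Byrne, Markin and McGuire [1, Theorem 2.1]). *Let $s,k$ be positive integers with $3\mid k+s$ and $\gcd(s,3k)=\gcd(3,k)=1$. Let $u$ be a primitive element of $L$, and let $v,w\in K$ with $vw\ne1$. Then*

$$F(x)=u^{2^k}x^{2^{-k}+2^{k+s}}+ux^{2^s+1}+vx^{2^{-k}+1}+wu^{2^k+1}x^{2^{k+s}+2^s}$$

*is APN on $L$.*

### Previous work

The simplest earlier proof of the full theorem that I know is the original one [1]. It reduces the problem to an equation

$$Ax+Bx^{2^{-k}}+Cx^{2^s}+Dx^{2^{k+s}}=0$$

and shows that the four coefficients are nonzero. It then applies two auxiliary linearized polynomials, expands and factors both results, and eliminates $x^{2^{-k}}$ between them. Arguments with seventh powers show that the remaining coefficients do not vanish.

The case $v=w=0$ is due to Budaghyan, Carlet, Felke and Leander [2], and the case $v=0$ appears in [3]. Bierbrauer gave a brief construction of the binomials in [4], and short proofs for various APN and planar families in [5].

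Li, Zhou, Li and Qu [6] observed that for $w\ne0$ the function $F$ is linearly equivalent to $P(x)^{2^k+1}+\nu x^{2^k+1}$, where $P$ is a linearized binomial. They proved that certain trinomials $P$ also give APN functions, by a considerably longer elimination.

In 2026, Göloğlu and Kölsch [7] constructed a related family of "triprojective" APN functions on $K^3$. Their proof uses bijections of the projective plane, skew polynomials and field extensions. The preprint [8] writes those functions as cross products and classifies them through irreducible semilinear maps. In the notation below, that description corresponds to $v=w=0$.

For [4], [5] and [8], this comparison rests on abstracts or excerpts rather than the full texts.

### What is new

The contribution is the proof in Section 2. Its key points are the cross-product formula (2) for the derivative, valid for all $v$ and $w$, and the use of a basis adapted to the direction $a$.

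In that basis the coefficients of the derivative equation no longer depend on $a$ or $u$. The elimination in [1] is replaced by a $2\times2$ linear system of determinant $1+vw$. The proof treats all parameters at once and uses only linear algebra and textbook facts about finite fields.

The rewriting (1) is close to the observation in [6]. Cross products and irreducible semilinear maps appear in [8], as noted above. The first half of Step 3 is a coordinate version of Cartan's lemma from exterior algebra, and is proved directly.

Section 3 records a generalization. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Subspaces, spans and bases are taken over $K$, so $\dim L=3$. We use the following fact twice.

> $(*)$ If $W$ is a nonzero subspace of $L$ and $cW\subseteq W$ for some $c\in L\setminus K$, then $W=L$.

Indeed, $K[c]=L$ because $[L:K]$ is prime, so $W$ is a nonzero ideal of the field $L$.

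Put $t=k+s$. The hypotheses give $\gcd(t,k)=1$ and $\gcd(t,3k)=3$. For $x,y\in L$ define

$$\bar x=x^{2^k},\qquad x\times y=x\bar y+\bar xy,\qquad Tx=ux^{2^t}.$$

The product $\times$ is $K$-bilinear and symmetric, and $x\times x=0$. The map $T$ is additive, and $T(\lambda x)=\lambda^{2^t}Tx$ for $\lambda\in K$.

Since $x\mapsto\bar x$ is an additive bijection, it suffices to show that $G(x)=F(\bar x)$ is APN. Term by term,

$$G(x)=x\,\overline{Tx}+\bar x\,Tx+v\,x\bar x+w\,Tx\,\overline{Tx}. \tag{1}$$

Fix $a\ne0$ and put $D(x)=G(x+a)+G(x)+G(a)$. The first two terms of (1) contribute $a\times Tx+Ta\times x$ to $D(x)$. The last two contribute $v(a\times x)$ and $w(Ta\times Tx)$. Hence

$$D(x)=a\times(Tx+vx)+Ta\times(x+wTx). \tag{2}$$

As $D$ is additive, it suffices to show that $D(x)=0$ implies $x\in\{0,a\}$.

**Step 1. The elements $e_0=a$, $e_1=Ta$, $e_2=T^2a$ form a basis of $L$.**

Since $\gcd(t,3k)=3$, the automorphism $x\mapsto x^{2^t}$ generates $\operatorname{Gal}(L/\mathbb F_8)$, which has order $k$. So $T^k$ is multiplication by

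$$c=u^{1+2^t+\dots+2^{(k-1)t}}=N_{L/\mathbb F_8}(u)=u^{(2^{3k}-1)/7}.$$

This element has order 7 because $u$ is primitive. As $3\nmid k$, we have $7\nmid 2^k-1$, so $c\notin K$.

Suppose that, for $j=1$ or $j=2$, the element $e_j$ lies in the span $W$ of $e_0,\dots,e_{j-1}$. Then $TW\subseteq W$, so $cW=T^kW\subseteq W$. Since $1\le\dim W\le2$, this contradicts $(*)$.

**Step 2. The elements $e_0\times e_1$, $e_0\times e_2$, $e_1\times e_2$ form a basis of $L$.**

By Step 1 and bilinearity, their span $W$ is the span of all products $x\times y$. Take any $\theta\in L\setminus K$. Then $W$ contains $1\times\theta=\theta+\bar\theta\ne0$. Also $\theta\bar\theta\,W\subseteq W$, because

$$\theta\bar\theta\,(x\times y)=(\theta x)\times(\theta y).$$

Finally, $\theta\bar\theta=N_{L/K}(\theta)/\theta^{2^{2k}}\notin K$. So $W=L$ by $(*)$.

**Step 3. Compare coefficients.**

Write $x=\sum x_ie_i$ and $Tx=\sum y_ie_i$ with $x_i,y_i\in K$. Then (2) becomes

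$$D(x)=(y_1+vx_1+x_0+wy_0)\,(e_0\times e_1)+(y_2+vx_2)\,(e_0\times e_2)+(x_2+wy_2)\,(e_1\times e_2).$$

Suppose $D(x)=0$. By Step 2 all three coefficients vanish. Since $vw\neq1$, the last two give $x_2=y_2=0$. Thus $x=x_0e_0+x_1e_1$, and so

$$Tx=x_0^{2^t}e_1+x_1^{2^t}e_2 .$$

This shows that $y_0=0$, $y_1=x_0^{2^t}$ and $x_1^{2^t}=y_2=0$. Therefore $x=x_0a$, and the first coefficient gives $x_0^{2^t}=x_0$. As $x_0\in K$ and $\gcd(t,k)=1$, we get $x_0\in\mathbb F_2$. Hence $x\in\{0,a\}$. ∎

## 3. A generalization

Once $G$ is written in the form (1), the explicit formula for $T$ is needed only in Step 1. Replacing that step by a counting argument gives the following criterion, in which $3\mid k$ is allowed.

**Theorem 2.** *Let $k,t$ be coprime positive integers and let $v,w\in K$. Let $T:L\to L$ be additive, with $T(\lambda x)=\lambda^{2^t}Tx$ for all $\lambda\in K$ and $x\in L$. The function $G$ defined by (1) is APN if*

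1. *$Tx\notin Kx$ for all $x\ne0$, and*
2. *$vw\ne1$.*

*For $k\ge2$ both conditions are also necessary.*

*Proof.* Assume both conditions and fix $a\neq0$. Formula (2) and Steps 2 and 3 apply unchanged once we know that $a,Ta,T^2a$ is a basis.

By condition 1, the span $W$ of $a$ and $Ta$ has dimension 2. Suppose that $T^2a\in W$, so that $TW\subseteq W$. Choose $b\notin W$. Since $L=W\oplus Kb$, there is $\lambda\in K$ with $Tb+\lambda b\in W$. The additive map $x\mapsto Tx+\lambda x$ is injective by condition 1, yet it sends the finite set $W\cup\{b\}$ into $W$. This contradiction proves sufficiency.

For necessity, suppose first that $Ta=\lambda a$ for some $a\ne0$ and $\lambda\in K$. Then (2) reads

$$D(x)=a\times(Tx+vx+\lambda x+\lambda wTx).$$

Suppose instead that $vw=1$. Then for any $a\neq0$ it reads

$$D(x)=(a+wTa)\times(Tx+vx).$$

In either case the image of $D$ lies in $\{z\times y:y\in L\}$ for a fixed $z$. This subspace has dimension at most 2, since either $z=0$ or the linear map $y\mapsto z\times y$ has the nonzero element $z$ in its kernel. Hence $|\ker D|\ge2^k$, and $G$ is not APN when $k\geq2$. ∎

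The counting argument shows that a semilinear map with no invariant line has no invariant plane. It is the counterpart of the fact, used in [7], that a skew polynomial over a finite field has a linear left divisor exactly when it has a linear right divisor.

Theorem 2 shows that the hypothesis $vw\ne1$ in Theorem 1 is necessary for every $k\ge2$. It also gives a short proof of the following result.

**Corollary 3** (Li, Zhou, Li and Qu [6]). *Let $\gcd(s,k)=1$ and $\nu\in K^*$. Let $\mu\in L$ satisfy $N_{L/K}(\mu)\ne1$, and suppose that $P(x)=x^{2^{k+s}}+\mu x^{2^s}+x$ permutes $L$. Then $P(x)^{2^k+1}+\nu x^{2^k+1}$ is APN on $L$.*

*Proof.* The function is (1) with $Tx=P(x)+x$, $t=s$, $v=1+\nu$ and $w=1$. In particular $vw\ne1$.

We check condition 1 by the scaling argument of [6]. Suppose $Tx=\lambda x$ with $x\ne0$ and $\lambda\in K$. If $\lambda=0$, then $\mu=(x^{2^s})^{2^k-1}$ has norm 1, which is excluded. If $\lambda\ne0$, choose $\varepsilon\in K^*$ with $\varepsilon^{2^s-1}=\lambda^{-1}$, which is possible because $\gcd(2^s-1,2^k-1)=1$. Then $T(\varepsilon x)=\varepsilon x$, so $P(\varepsilon x)=0$, contradicting the injectivity of $P$. ∎
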